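\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tf}{\operatorname{tf}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{pf}{\par\medskip\centerline{\bf Proof:}\nopagebreak\smallskip}{\hfill$\square$\par\medskip}

\begin{document}

\title{Flatness, linearizability and the Einstein-Weyl\\ property of formal linearizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a scalar second order PDE whose symbol has constant rank at least three is conformally flat on every solution if and only if it is contact equivalent to a semilinear equation with constant principal part. We also prove that a determined system of any order, whose characteristic polynomial has no linear factors, is linearizable if and only if its formal linearizations on all solutions are equivalent. This extends the linearizability criterion of Ferapontov and Kruglikov from four classes in 3D to general equations in every dimension $n\ge3$, and settles a conjecture of Berjawi, Ferapontov, Kruglikov and Novikov. The same method removes all assumptions on the Weyl covector from the Einstein-Weyl criterion of integrability.
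\end{abstract}

\section{Introduction}

Consider a system $\E$ of $m$ partial differential equations of order $k$,
\begin{equation}
F(x,u,\partial u,\dots,\partial^k u)=0,
\label{F}
\end{equation}
for functions $u=(u^1,\dots,u^m)$ of $x=(x^1,\dots,x^n)$. Its formal linearization, symbol and characteristic polynomial are
$$
\ell=\sum_{|\alpha|\le k}F_{u_\alpha}D^\alpha,\qquad
\sigma(\xi)=\sum_{|\alpha|=k}F_{u_\alpha}\xi^\alpha,\qquad
P(\xi)=\det\sigma(\xi),
$$
where $D_i$ are total derivatives. All three depend on the solution. If $P=g^{ij}\xi_i\xi_j$ is quadratic, it equips each solution with a conformal structure $g$.

Ferapontov and Kruglikov \cite{FK} studied this structure for $n=3$ in four classes of equations, which we list with their equivalence groups.

\medskip
\noindent{\bf Type I:} $\partial_i\partial_j\,a^{ij}(u)=0$, with linear changes of $x$ and arbitrary changes of $u$.

\smallskip
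\noindent{\bf Type II:} $f^{ij}(\partial u)u_{ij}=0$, with $GL(n+1)$ acting on $(x,u)$.

\smallskip
\noindent{\bf Type III:} $F(\partial^2u)=0$, with $Sp(2n)$ acting on $(x,\partial u)$.

\smallskip
\noindent{\bf Type IV:} $B^i(u)u_i=0$, where $B^i$ are $m\times m$ matrices ($m=2$ in \cite{FK}), with linear changes of $x$ and arbitrary changes of $u$.
\medskip

\noindent Their main result has two parts, each needing an extra condition for type IV. First, such an equation is linearizable if and only if $g$ is flat on every solution. Second, it is integrable by hydrodynamic reductions if and only if $g$ is Einstein-Weyl on every solution, with the particular covector
\begin{equation}
\Omega_i=2g_{ij}D_p(g^{jp})+D_i(\ln\det g_{pq}).
\label{Omega}
\end{equation}
They conjectured that the first part holds in 4D as well.

This conjecture was confirmed for type III in \cite{FKN}. Analogues for pairs of first order equations in 3D and 4D were obtained in \cite{DFKN1,DFKN2}. These proofs use computer algebra, and each treats one translation invariant class in one dimension. For general equations flatness does not imply linearizability, as the equations $\Delta u=f(x,u,\partial u)$ show, see \cite{CK}. In the concluding remarks of \cite{BFKN} it was conjectured that, up to contact transformations, these are the only flat second order equations in 3D. The second part was related to Lax pairs for general equations in \cite{CK,BFKN}, under the assumption that the covector is a function of a finite jet of the solution.

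We prove the following.

\begin{itemize}
\item In any dimension, a scalar second order equation whose symbol has constant rank $\ge3$ is flat on every solution if and only if it is contact equivalent to $\sum\pm u_{ii}=f(x,u,\partial u)$. There is also a gap: unless the equation is contact equivalent to a semilinear one, its conformal structures depend on two functions of $n-1$ variables, as many as its solutions do (Theorem \ref{T1}). The bound on the rank is sharp.

\item A system (\ref{F}) such that $P$ has no linear factors is contact linearizable if and only if its formal linearizations on all solutions are equivalent. Here too it suffices that they depend on few enough functions of $n-1$ variables (Theorem \ref{T2}).

\item For types I--III, flatness is equivalent to linearizability by the equivalence group in every dimension $n\ge3$. This proves the conjecture of \cite{FK} for these classes. For type IV we give a criterion which does not refer to integrability (Theorem \ref{T3}).

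\item For any non-degenerate second order equation in 3D, an Einstein-Weyl covector on one generic solution comes from a differential formula valid on all nearby solutions. Hence the integrability criterion of \cite{FK} holds with an arbitrary covector, which may depend on the solution nonlocally or discontinuously (Theorem \ref{T4}).
\end{itemize}

The classical criteria of linearizability \cite{KB,ABW} ask for a large family of symmetries or conservation laws. Our argument runs differently. If there are few geometries, every variation of the geometry is induced by a change of variables, and this change is given by a differential operator. The operator is a connection on the space of solutions, and its curvature and torsion vanish for algebraic reasons. The underlying principle, that determined systems in three or more variables admit no finite-dimensional nonlocality, goes back to Vinogradov's two-line theorem \cite{Vin} and to Marvan's theorem on zero-curvature representations \cite{Marvan}. The method is developed in Sect.~2 and 3, and the theorems are proved in Sect.~4--7.

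\bigskip
\noindent{\bf Conventions.} We work locally on $\E\subset J^k$, in the real smooth or in the holomorphic category. Throughout we assume that
\begin{equation}
\text{at each point of $\E$, $P$ is nonzero and has no linear factors over $\C$.}
\tag{H}
\end{equation}
This forces $n\ge3$, and for quadratic $P$ it means that the rank is at least 3. We write $d_0\ge2$ for the least degree of an irreducible factor of $P$, over all points of $\E$.

As in \cite{FK}, solutions are understood formally, as power series centred at an arbitrary point. So are equivalences of structures on solutions. The transformations of equations that we construct are smooth or holomorphic. For $m\ge2$, `contact' means `point'. Linear equations may be inhomogeneous.

Characteristic polynomials are {\it equivalent} if they differ by a change of $x$ and a non-vanishing factor. We call $P$ {\it flat} if it is equivalent to a polynomial with constant coefficients. For non-degenerate $g$ this is the vanishing of the Cotton tensor ($n=3$) or of the Weyl tensor ($n\ge4$). Operators are {\it equivalent} if they differ by a change of $x$ and by composition with invertible matrix functions on both sides. A contact transformation replaces $\ell$ and $P$ by equivalent objects, see \cite{AK} and \cite[Sect.~2]{FK}.

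\section{Preliminaries}

After a linear change of $x$ we can solve (\ref{F}) for $\partial_n^ku$. The derivatives $u_\alpha$ with $\alpha_n<k$ are called {\it free}. Together with $x$ they are coordinates on the space $\E^\infty$ of formal solutions. A function on $\E^\infty$ depends on finitely many coordinates. At each $z\in\E^\infty$ it gives a formal power series, whose centre we shift to the origin.

The tangent vectors at $z$ with $dx=0$ are the formal solutions of $\ell\varphi=0$. We write $\delta_\varphi$ for the derivative along $\varphi$, and $\theta_\alpha=du_\alpha-D_iu_\alpha\,dx^i$ for the contact forms. Letting the free derivatives depend linearly on two parameters, we can realize any two such vectors as $u_s,u_t$ for a family of formal solutions $u(x,s,t)$.

By an {\it operator} we mean a total differential operator with coefficients on $\E^\infty$. If it is applied only to $\varphi\in\ker\ell$, it can be written uniquely in terms of the free derivatives of $\varphi$, without raising the order. Its symbol of order $r$ at a point then lies in the degree $r$ part $M_r$ of the module
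$$
M=S^m/S^m\sigma,\qquad S=\C[\xi_1,\dots,\xi_n],
$$
where $S^m$ consists of rows. The spaces $M_r$ form vector bundles, with the free monomials as a basis. The dual of $M_r$ is the space $\mathcal H_r$ of homogeneous polynomial solutions of $\sigma(\partial)\varphi=0$ of degree $r$. Each of these is the leading term of the element of $\ker\ell$ with the same free derivatives. Likewise, bidifferential operators on $\ker\ell\times\ker\ell$ have symbols in the $\C[\xi,\eta]$-module $M\otimes_\C M$, on which $D_i$ acts as $\xi_i+\eta_i$.

\begin{lemma}\label{L1}
Let $\kappa$ be a $p\times q$ matrix over $S$.

\noindent{\rm(a)} Suppose $\kappa(\xi)$ is injective outside an algebraic set of codimension $\ge3$. Then $\kappa:M^q\to M^p$ is injective. Its image consists of those $y$ for which $\rho y=0$ whenever $\rho\in S^p$ and $\rho\kappa=0$.

\noindent{\rm(b)} The annihilator of a nonzero $e\in M$ is generated by a nonconstant divisor of $P$.

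\noindent{\rm(c)} If $\kappa(\xi)$ is injective for some $\xi$, then $\kappa(\xi+\eta)$ is injective on $(M\otimes M)^q$.
\end{lemma}

\begin{pf}
(a) Put $\mathcal N=S^q/S^p\kappa$. The assertion is that $\operatorname{Ext}^i(\mathcal N,M)=0$ for $i=0,1$. The support of $\mathcal N$ has codimension $\ge3$, so $\operatorname{Ext}^i(\mathcal N,S)=0$ for $i\le2$ \cite[Ch.~18]{Eis}. Now use the exact sequence $0\to S^m\to S^m\to M\to0$.

(b) We have $fe=0$ exactly when $fe\sigma^{-1}$ is polynomial. The common denominator of the row $e\sigma^{-1}$ divides $P$.

(c) The kernel is annihilated by a nonzero maximal minor $f$ of $\kappa$. So we must show that $f(\xi+\eta)$ is not a zero divisor on $M\otimes M$. Multiplication by the adjugate of $\sigma$ embeds $M$ in $(S/P)^m$. The module $S/P$ has a filtration with quotients $\C[C_i]$, where $C_i$ are the irreducible components of the cone $P=0$. As the rings $\C[C_i\times C_j]$ are domains, it suffices to prove that $C_i+C_j$ is Zariski dense in $\C^n$. Otherwise its closure is an irreducible hypersurface containing $C_i$ and $C_j$, and thus $C_i+C_i=C_i$. Then $C_i$ is a hyperplane, contrary to (H).
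\end{pf}

Let $K$ be a $p\times q$ matrix of operators with $\ord K_{ab}\le w_a+w'_b$, for some integers $w_a,w'_b\ge0$. Let $\kappa(\xi)$ be the matrix of its symbols of these orders. We say that a $p$-component operator $h$, or a $q$-component operator $A$, on $\ker\ell$ has {\it weight} $\le r$ if
$$
\ord h_a\le r+w_a,\qquad\text{respectively}\qquad \ord A_b\le r-w'_b .
$$
The same terms apply to bidifferential operators, using the total order. Composition with $K$ preserves the weight, and multiplies the symbol by $\kappa(\xi)$ or $\kappa(\xi+\eta)$. Applying Lemma \ref{L1}(c) to the symbol of highest weight gives

\begin{lemma}\label{L2}
Suppose that at every point $\kappa(\xi)$ is injective for some $\xi$. If a bidifferential operator $R$ on $\ker\ell\times\ker\ell$ satisfies $K\circ R=0$, then $R=0$.
\end{lemma}

Next we need to divide by $K$. Let $\A$ and $Y$ be the spaces of $q$-vectors and $p$-vectors of formal series. Let $\A_j$ and $Y_j$ consist of the vectors whose components are homogeneous of degrees $j+w'_b$ and $j-w_a$ respectively. At a point $z$ the map $K:\A\to Y$ does not lower these degrees, and its leading part is $\kappa(\partial):\A_j\to Y_j$. For a $p$-component operator $h$ put
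$$
\nu_N(z)=\dim\bigl(\text{image of }h(\ker\ell)\text{ in }Y/(K\A+Y_{>N})\bigr).
$$

\begin{lemma}\label{L3}
Suppose that at every point $\kappa(\xi)$ is injective outside an algebraic set of codimension $\ge3$. Then $K\circ A=0$ on $\ker\ell$ implies $A=0$. If $h$ has weight $\le r$ and
\begin{equation}
\liminf_{N\to\infty}\ (n-1)!\,\nu_N(z)/N^{n-1}<d_0
\label{small}
\end{equation}
for a dense set of points $z$, then $h=K\circ A$ on $\ker\ell$, for an operator $A$ of weight $\le r$.
\end{lemma}

\begin{pf}
The first claim is Lemma \ref{L1}(a) for the highest symbol of $A$.

Let $h_r\in M^p$ be the symbol of weight $r$ at a point where (\ref{small}) holds, and suppose $h_r\notin\kappa M^q$. By Lemma \ref{L1}(a) there is a homogeneous row $\rho$ with $\rho\kappa=0$ and $e=\rho h_r\ne0$. The leading terms of degree $j$ of the space $K\A+h(\ker\ell)$ include $\kappa(\partial)\A_j+h_r(\partial)\mathcal H_{j+r}$. The operator $\rho(\partial)$ kills the first summand. By duality, it maps the second onto a space of dimension $\dim(Se)_{j+r}$. On the other hand, the image of $K\A$ in $Y/Y_{>N}$ has dimension at most $\sum_{j\le N}\dim\A_j$. Therefore
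$$
\nu_N\ge\sum_{j\le N}\Bigl(\dim(Se)_{j+r}-\dim\ker\bigl(\kappa(\partial)|_{\A_j}\bigr)\Bigr).
$$
By Lemma \ref{L1}(b), the first term is at least $d_0\,j^{n-2}/(n-2)!-O(j^{n-3})$. The kernel is dual to a graded piece of $\mathcal N=S^q/S^p\kappa$, so the bound on the support of $\mathcal N$ makes the second term $O(j^{n-3})$. Summation contradicts (\ref{small}).

Thus $h_r\in\kappa M^q$ on a dense set. In each weight $\kappa$ is an injective map of vector bundles, so $h_r=\kappa A_r$ everywhere, for a smooth section $A_r$. Take an operator $A'$ with symbol $A_r$. Replacing $h$ by $h-K\circ A'$ lowers the weight and leaves $\nu_N$ unchanged. After finitely many steps we reach $h=0$.
\end{pf}

\section{Systems whose solutions carry few geometries}

Let $\tau$ stand for either $P$ or $\ell$, viewed as the list of its coefficients. Let $\mu_N(\tau)$ be the least number such that, up to equivalence, the $N$-jets of $\tau$ on all solutions lie in countably many smooth families with that many parameters. Put
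$$
\mu(\tau)=\liminf_{N\to\infty}\ (n-1)!\,\mu_N(\tau)/N^{n-1}.
$$
This is the number of functions of $n-1$ variables on which the geometry depends. Counting free derivatives gives $\mu(\tau)\le mk$. If $\tau$ is equivalent on every solution to one fixed structure, or to structures with constant coefficients, then $\mu_N$ is bounded and $\mu=0$.

Infinitesimal equivalences form a Lie algebra, which acts on $\tau$ by
\begin{align}
K(V,\lambda)&=\Lie_VP+\lambda P &&\text{if }\tau=P,\label{KP}\\
K(V,G,H)&=(V+H)\circ\ell-\ell\circ(V+G)&&\text{if }\tau=\ell.\label{Kl}
\end{align}
Here $V$ is a vector field, $\lambda$ is a function, and $G,H$ are matrix functions. The action (\ref{Kl}) induces (\ref{KP}) with $\lambda=\tr(H-G)$. We take $w'=1$ for $V$ and $w'=0$ for $\lambda,G,H$. We take $w=0$ for the coefficients of $P$, and $w=k-|\alpha|$ for the coefficient of $D^\alpha$ in $\ell$.

\begin{lemma}\label{L4}
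In both cases $\kappa(\xi)$ is injective outside an algebraic set of codimension $\ge3$.
\end{lemma}

\begin{pf}
Let $P_i$ be the irreducible factors of $P$, and let $\partial_\xi$ denote the derivative in the direction $\xi$. Each linear space $\{\xi:\partial_\xi P_i\equiv0\}$ has codimension $\ge3$, because binary forms split into linear factors. Take $\xi$ outside these spaces. Then $P(\zeta)$ and $P(\zeta+\xi)$ are coprime polynomials in $\zeta$. Indeed, comparing the two highest degrees in an identity $P_i(\zeta)=cP_j(\zeta+\xi)$ would give $\partial_\xi P_j=0$.

In the case (\ref{KP}), the kernel of $\kappa(\xi)$ is defined by $\langle\zeta,V\rangle\,\partial_\xi P(\zeta)=\lambda P(\zeta)$. By (H) we have $\lambda=0$. Since $\partial_\xi P\ne0$, also $V=0$.

In the case (\ref{Kl}), the kernel is defined by
$$
(\langle\zeta,V\rangle+H)\,\sigma(\zeta)=\sigma(\zeta+\xi)\,(\langle\zeta,V\rangle+G).
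$$
The matrix $\Pi=(\langle\zeta,V\rangle+G)\sigma(\zeta)^{-1}=\sigma(\zeta+\xi)^{-1}(\langle\zeta,V\rangle+H)$ has two coprime denominators, so it is polynomial. Putting $\zeta=0$ in $\langle\zeta,V\rangle+G=\Pi\sigma(\zeta)$ gives $G=0$. Then $P$ divides $\langle\zeta,V\rangle^m$, so $V=0$. Hence $\Pi=0$ and $H=0$.
\end{pf}

An operator $V=\sum V^\alpha D^\alpha$ will also be regarded as the contact form $\sum V^\alpha\theta_\alpha$.

\begin{proposition}\label{P1}
Suppose that $\mu(\tau)<d_0$, and that $\tau$ depends on derivatives of $u$ of order $\le r$.

\noindent{\rm(a)} There is a unique operator $A=(V,\lambda)$ or $A=(V,G,H)$ such that $\delta_\varphi\tau=K(A\varphi)$ for all $\varphi\in\ker\ell$. Moreover, $\ord V\le r-1$.

\noindent{\rm(b)} On any family of solutions, $\partial_s-Au_s$ and $\partial_t-Au_t$ commute.

\noindent{\rm(c)} Locally there are functions $X^1,\dots,X^n$ with $\det(D_iX^a)\ne0$, whose differentials span the same space as the forms $\vartheta^i=dx^i+V^i$. In the independent variables $X$, the characteristic polynomial is proportional to one whose coefficients depend on $X$ only.
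\end{proposition}

\begin{pf}
(a) The operator $h\varphi=\delta_\varphi\tau$ has weight $\le r$. By Lemmas \ref{L3} and \ref{L4} and Baire's theorem, it suffices to show that for each $N$ we have $\nu_N(z)\le\mu_N$ on an open dense set.

Let $j(z)$ be the $N$-jet of $\tau$ at $z$. It lies in a finite-dimensional vector space, acted on by the Lie group $\Gamma$ of jets of equivalences fixing the origin. Let $\mu'(z)$ be the rank of $dj$ modulo the tangent space of the orbit. This tangent space consists of jets of elements of $K\A$, and $dj(\varphi)$ is the jet of $h\varphi$. Hence $\nu_N(z)\le\mu'(z)$.

The dimension $o$ of the orbit of $j(z)$ is locally constant on an open dense set. Restrict $j$ to a neighbourhood of $z$ on which $o$ is constant. The map $(\gamma,z')\mapsto\gamma j(z')$ has rank $o+\mu'(z)$ at $(1,z)$. So some linear projection of its image to a space of this dimension has interior points. But the image is covered by the values of countably many maps $(\gamma,b)\mapsto\gamma f(b)$, where $f$ is a family with $\mu_N$ parameters, taken at points of rank $\le o+\mu_N$. Sard's theorem gives $\mu'(z)\le\mu_N$.

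(b) Both $\partial_s-Au_s$ and $\partial_t-Au_t$ annihilate $\tau$, and so does their commutator. The terms with $u_{st}$ cancel in it, leaving $R(u_s,u_t)$, where
$$
R(\varphi,\varphi')=(\delta_{\varphi'}A)\varphi-(\delta_\varphi A)\varphi'+[A\varphi,A\varphi'].
$$
This is a bidifferential operator with $K\circ R=0$. By Lemma \ref{L2}, $R=0$.

(c) On a family, $\vartheta^i$ becomes $dx^i+V^i(u_s)ds+V^i(u_t)dt$. The kernel of these forms is spanned by $\partial_s-V(u_s)$ and $\partial_t-V(u_t)$, which commute by (b). Any two vectors of $\ker\vartheta$ at a point arise in this way, so $d\vartheta^i$ vanishes on $\ker\vartheta$. The forms $\vartheta^i$ involve finitely many coordinates, and the Frobenius theorem gives the functions $X^a$. Since $\vartheta^i(D_j)=\delta^i_j$, the matrix $D_iX^a$ is invertible.

The field $\partial_s-V(u_s)$ is the derivative in $s$ at fixed $X$. By (a), it multiplies all coefficients of $P$ in the variables $X$ by the same factor. Their ratios are therefore constant along $\ker\vartheta$, that is, they are functions of $X$.
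\end{pf}

Note that $X$ depends only on $x$ and on derivatives of order $\le\ord V$, since $dX^a$ is a combination of their differentials.

\section{Scalar equations of the second order}

In this section $m=1$ and $k=2$. The equation is $F(x,u,\partial u,\partial^2u)=0$, and its symbol $g^{ij}$ has rank $\ge3$. Thus $d_0=2$.

\begin{theorem}\label{T1}
{\rm(a)} Either $\mu(P)=2$, or near each of its points the equation is contact equivalent to a semilinear equation
\begin{equation}
g^{ij}(x)u_{ij}=f(x,u,\partial u).
\label{semi}
\end{equation}

\noindent{\rm(b)} Let the symbol have constant rank. It is flat on every solution if and only if near each of its points the equation is contact equivalent to an equation (\ref{semi}) with constant $g^{ij}$.
\end{theorem}

\begin{pf}
(a) We know that $\mu(P)\le2$. If $\mu(P)<2$, Proposition \ref{P1} applies with $r=2$, and $V^i=v^{ij}\theta_j+v^i\theta$. Take the second order symbol of the identity $\delta_\varphi P=\Lie_{V\varphi}P+\lambda(\varphi)P$ at a complex null covector $\xi$, and evaluate it on another null covector $\eta$. We obtain
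$$
\sum_{|\alpha|=|\beta|=2}F_{u_\alpha u_\beta}\,\xi^\alpha\eta^\beta=-2\,g(\xi,\eta)\,v^{ij}\eta_i\xi_j .
$$
The left side is symmetric in $\xi,\eta$. The null cone $C$ is irreducible and spans $\C^n$, so $g(\xi,\eta)$ is nonzero on a dense subset of $C\times C$. It follows that $v^{ij}=v^{ji}$. Consequently, modulo $\theta$ and the $\vartheta^i$,
$$
d\theta=dx^i\wedge\theta_i\equiv-v^{ij}\theta_j\wedge\theta_i=0 .
$$
The functions $X^a$ are defined on $J^1$, and we have just shown that the Pfaffian system $\{dX^a,\theta\}$ is integrable. Hence $\theta$ is proportional to $dU-U_adX^a$ for some functions $U,U_a$ on $J^1$. Since $\theta$ is a contact form, $(X,U,U_a)$ is a contact transformation. Its prolongation is defined at the given point because $\det(D_iX^a)\ne0$.

The new equation has symbol proportional to some $g^{ab}(X)$. For each fixed 1-jet it is thus a hypersurface in the variables $U_{ab}$ with constant normal direction, that is, a hyperplane. This is (\ref{semi}).

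(b) Sufficiency follows from the contact invariance of the symbol. Conversely, flatness gives $\mu(P)=0$, so we may assume that the equation is (\ref{semi}). The tensor $g^{ij}(x)$ has constant rank and is formally flat at every point. Its image is therefore an integrable distribution, whose leaves carry conformal structures with zero Cotton or Weyl tensor. The Weyl-Schouten theorem gives flat coordinates on the leaves. As it rests on the Frobenius theorem, they depend smoothly on the leaf. Together with first integrals of the distribution, they make $g^{ij}$ constant up to a factor.
\end{pf}

\noindent{\bf Example 1.} In any dimension, the equation $u_{11}=u_{22}^2$ with $u_{22}>0$ has a symbol of rank 2. Characteristic coordinates in the planes $(x^1,x^2)$ make it flat on every solution. The equation is not of Monge-Amp\`ere type, so it is not contact equivalent to (\ref{semi}). Thus the bound on the rank cannot be lowered.

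\section{Linearizability of general systems}

We return to an arbitrary system (\ref{F}) satisfying (H). Multiple characteristics are allowed.

\begin{theorem}\label{T2}
The following conditions are equivalent.

\noindent{\rm(i)} Near each of its points, $\E$ is contact equivalent to a linear system.

\noindent{\rm(ii)} Near each point of $\E$, the formal linearizations on all solutions are equivalent to germs of one linear operator.

\noindent{\rm(iii)} $\mu(\ell)<d_0$.

\noindent In particular, if $P$ is everywhere irreducible, then $\mu(\ell)=0$ for linearizable systems and $\mu(\ell)=mk$ for all others.
\end{theorem}

\begin{pf}
Contact invariance gives (i)$\Rightarrow$(ii), and (ii) gives $\mu_N(\ell)\le n$. Assume (iii). By Proposition \ref{P1},
\begin{equation}
\delta_\varphi\ell=(V(\varphi)+H(\varphi))\circ\ell-\ell\circ(V(\varphi)+G(\varphi)).
\label{var}
\end{equation}
The expression $(\delta_\varphi\ell)\varphi'$ is the second variation of $F$, so it is symmetric in $\varphi,\varphi'$. Hence $\ell\circ T=0$ on $\ker\ell\times\ker\ell$, where
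$$
T(\varphi,\varphi')=(V(\varphi)+G(\varphi))\varphi'-(V(\varphi')+G(\varphi'))\varphi .
$$
Lemma \ref{L2} with $K=\ell$ shows that $T=0$. In terms of contact forms,
\begin{equation}
V^i\wedge\theta^a_i+G^a_b\wedge\theta^b=0,\qquad a=1,\dots,m.
\label{torsion}
\end{equation}

We first show that $X$ extends to a contact transformation. If $k=1$, then $\ord V\le0$ and $X=X(x,u)$. If $k\ge2$, the forms $\theta^b,\theta^b_j$ are independent. By Cartan's lemma, $V^i$ lies in the span of $\theta^1,\dots,\theta^m,\theta^a_1,\dots,\theta^a_n$ for each $a$. For $m\ge2$ this again gives $\ord V\le0$ and $X=X(x,u)$. For $m=1$, Cartan's lemma gives $V^i=v^{ij}\theta_j+v^i\theta$ with $v^{ij}$ symmetric, and we argue as in Theorem \ref{T1}.

Apply this transformation. Condition (iii) is preserved, so (\ref{var}) and (\ref{torsion}) hold for the new system. Its characteristic polynomial depends on $x$ only, up to a factor. Thus $\delta_\varphi P$ is a multiple of $P$, and the first claim of Lemma \ref{L3}, for the operator (\ref{KP}), gives $V=0$.

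Now (\ref{torsion}) reads $G\wedge\theta=0$, so the entries of $G$ are combinations of the $\theta^b$. Treat $x$ as a parameter, so that $\theta=du$. Proposition \ref{P1}(b) gives $dG=G\wedge G$. Hence there is an invertible matrix function $W$ with $dW=-WG$, and it depends on $x,u$ only. Moreover $d(W\,du)=-WG\wedge du=0$, so $W=\partial U/\partial u$ for some $U(x,u)$.

Take $U$ as the new unknown, and write the system as $\partial_n^kU=f$, with $f$ depending on $x$ and free derivatives. Its formal linearization $\tilde\ell$ is $\ell\circ W^{-1}$, up to a matrix factor on the left. From (\ref{var}) and $\delta_\varphi W=-WG(\varphi)$ we get $\delta_\varphi\tilde\ell=\tilde H(\varphi)\tilde\ell$ for some matrix $\tilde H(\varphi)$. The coefficient of $D_n^k$ shows that $\tilde H=0$. So the derivatives $f_{U_\alpha}$ depend on $x$ only, and the system is linear.
\end{pf}

\noindent{\bf Example 2.} Hypothesis (H) cannot be dropped. The Liouville equation $u_{xy}=e^u$ is well known not to be contact linearizable. Its solutions are $e^u=2a'b'/(a+b)^2$ with $a=a(x)$, $b=b(y)$. Each formal linearization is therefore equivalent to $\partial_a\partial_b-2/(a+b)^2$.

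\medskip
\noindent{\bf Remark.} For a non-degenerate scalar second order equation, write
$$
\ell=g^{ij}(\nabla_i+a_i)(\nabla_j+a_j)-\frac{n-2}{4(n-1)}\operatorname{Scal}(g)+b .
$$
Then the equation is contact equivalent to $\sum\pm u_{ii}=0$ if and only if the Cotton or Weyl tensor, $da$ and $b$ vanish on every solution. Indeed, by the covariance of the conformal Laplacian, these conditions say that $\ell$ is equivalent to $\sum\pm\partial_i^2$. Theorem \ref{T2} gives a linear equation whose operator satisfies the same conditions. Its inhomogeneous term can be removed, since constant coefficient equations are locally solvable.

\section{Types I--IV in arbitrary dimension}

For the classes of \cite{FK}, the transformations found above can be chosen in the equivalence groups.

\begin{theorem}\label{T3}
Let $n\ge3$, and assume {\rm(H)}.

\noindent{\rm(a)} An equation of type I, II or III is locally linearizable by its equivalence group if and only if its symbol is flat on every solution.

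\noindent{\rm(b)} For a system of type IV with any number of components, $P$ is flat on every solution if and only if it is locally constant up to a factor. The system is locally linearizable by its equivalence group if and only if on every solution $\ell$ is equivalent to an operator with constant coefficients.
\end{theorem}

\begin{pf}
Linear equations of these types have constant coefficients, so linearizability implies the stated conditions. Suppose that $P$ is flat on every solution. Then $\mu(P)=0$.

For types I and IV, Proposition \ref{P1} applies with $r=0$. So $V=0$, and $P$ is constant up to a factor. An equation of type I then reads $c^{ij}\partial_i\partial_j\Lambda(u)=0$ with constant $c^{ij}$, which is linear in $\Lambda(u)$.

For type II we have $r=1$, so $X=X(x,u)$. Fix $(x_0,u_0)$. At jets over this point the matrix $D_iX^a$ does not change if $X$ is replaced by its differential at $(x_0,u_0)$. Complete this differential to an element of $GL(n+1)$. It produces an equation of type II whose symbol is constant up to a factor. Such an equation is linear.

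For type III, take the contact transformation of Theorem \ref{T1}(a) and fix a 1-jet. The transformation acts on the second derivatives over this 1-jet through its differential on the contact hyperplane. In the coordinates $(dx^i,du_i)$ this differential is conformally symplectic, and after rescaling the $du_i$ it lies in $Sp(2n)$. It maps the hypersurface $F(u_{ij})=0$ to a hyperplane.

Finally, let a system of type IV satisfy the condition on $\ell$. Then $\mu(\ell)=0$ and $P$ is flat, hence constant up to a factor. So the proof of Theorem \ref{T2} needs no change of $x$, and a substitution $U(x,u)$ gives a linear system with some principal part $\tilde B^i(x)U_i$. Normalizing $B^n$ and $\tilde B^n$ to the identity, we have $B^i(u)=U_u^{-1}\tilde B^i(x)U_u$. Thus the substitution $u\mapsto U(x_0,u)$ makes the coefficients constant.
\end{pf}

\section{The Einstein-Weyl property in 3D}

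Let $n=3$. Let $\E$ be a scalar second order equation, or a two-component system of type IV, with non-degenerate $g$. The metric depends on the $l$-jet of $u$, where $l=0,1,2,0$ for types I--IV respectively, and $l=2$ for a general scalar equation. A covector $\omega$ is an {\it Einstein-Weyl covector} for $g$ if
\begin{equation}
\tf\bigl(\operatorname{Ric}_{ij}+\tfrac12\nabla_{(i}\omega_{j)}+\tfrac14\omega_i\omega_j\bigr)=0,
\label{EW}
\end{equation}
where $\nabla$ is the Levi-Civita connection and $\tf$ is the trace-free part \cite{DMT}.

Theorems 3, 5, 7 and 9 of \cite{FK} concern equations of types I--IV which are hyperbolic or analytic, and have a nonconstant dispersion relation in the case IV. They state that such an equation is integrable by hydrodynamic reductions if and only if $\omega=\Omega$ solves (\ref{EW}) on every solution.

\begin{theorem}\label{T4}
{\rm(a)} There is a residual set of formal solutions $z\in\E^\infty$ with the following property. Every Einstein-Weyl covector on $z$ is the restriction of a covector $\Omega+\psi$, with $\psi$ a function of the $l$-jet of $u$, which is Einstein-Weyl on all solutions near $z$.

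\noindent{\rm(b)} An equation of type I--IV as above is integrable by hydrodynamic reductions if and only if the conformal structure of every solution admits some Einstein-Weyl covector.
\end{theorem}

\begin{pf}
{\it Step 1: the equation for $\psi$.} Let $Q$ be the left side of (\ref{EW}) for $\omega=\Omega$. In terms of Christoffel symbols, $\Omega_i=-2g_{ij}g^{pq}\Gamma^j_{pq}$. The standard coordinate formula for the Ricci tensor then gives
$$
Q_{ij}=\tf\bigl(-\tfrac12g^{pq}D_pD_qg_{ij}\bigr)+\text{terms quadratic in }Dg .
$$
The symbol of order $l+2$ is a multiple of $P$, which annihilates $M$. So $Q$ has order $\le l+1$. For types I--IV, each derivative of order $l+2$ is, modulo the equation, a linear form in the free derivatives of that order plus a quadratic form in those of order $l+1$. In these cases $Q$ is therefore a quadratic form in the derivatives of order $l+1$.

With $\omega=\Omega+\psi$, equation (\ref{EW}) becomes
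\begin{equation}
\tf\bigl(\nabla_{(i}\psi_{j)}+\Omega_{(i}\psi_{j)}+\tfrac12\psi_i\psi_j\bigr)+2Q_{ij}=0 .
\label{psi}
\end{equation}
Its principal part is the conformal Killing operator, so it is of finite type, cf.\ \cite{ET}. Differentiating it twice expresses all third derivatives of $\psi$ as polynomials in $c=(\psi,\partial\psi,\partial^2\psi)$, with coefficients on $\E^\infty$. We use these expressions to extend the $D_i$ to functions of $(z,c)$.

\smallskip
{\it Step 2: a manifold of Einstein-Weyl covectors.} Consider the countable ring generated by the coefficients of these polynomials and of (\ref{psi}), and by all their total derivatives. Remove from $\E^\infty$ the boundaries of the zero sets of its elements. This leaves a residual set. At a point $z_0$ of this set, each element of the ring is either nonzero or vanishes identically nearby. So the germs at $z_0$ generate a field $\mathbb K$ of germs of functions, closed under the $D_i$.

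Let $\psi_0$ be a formal solution of (\ref{psi}) on $z_0$, with 2-jet $c_0$. Let $I\subset\mathbb K[c]$ be the ideal of polynomials which vanish on $(z_0,\psi_0)$ as formal series. It is prime and $D_i$-invariant, and it contains (\ref{psi}) and the commutators $[D_i,D_j]c$. It also contains every $D_i$-invariant ideal whose elements vanish at the point $(z_0,c_0)$.

We check that this point is nonsingular, following an idea of Seidenberg \cite{Sei}. Let $e$ be the height of $I$, and let $f$ be a column of generators. Then $D_if=\gamma_if$ for some matrices $\gamma_i$, and the Jacobian matrix $f_c$ satisfies
$$
D_i(f_c)\equiv\gamma_if_c-f_c\,(D_ic)_c\pmod I .
$$
So $I$ and the $e\times e$ minors of $f_c$ generate an invariant ideal. By the Jacobian criterion it is larger than $I$. Hence some minor, say in the rows $f_1,\dots,f_e$, is nonzero at $(z_0,c_0)$, and these $e$ elements generate $I$ near that point.

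The equations $f_1=\dots=f_e=0$ thus define a manifold $Z$, which is fibred over a neighbourhood of $z_0$ with finite-dimensional fibres. The $D_i$ are tangent to $Z$ and commute on it. Each point of $Z$ is a formal solution of $\E$ together with a formal solution of (\ref{psi}). Lemmas \ref{L2} and \ref{L3} hold, with the same proofs, for operators with coefficients on $Z$.

\smallskip
{\it Step 3: a flat connection on $Z$.} A tangent vector of $Z$ with $dx=0$ gives variations $(\varphi,\chi)$ of $(u,\psi)$. They satisfy $\ell\varphi=0$ and the linearization of (\ref{psi}), which we write as $K\chi=h\varphi$. Here $\ord h\le l+1$, and $K$ is a first order operator whose symbol $\chi\mapsto\tf(\xi_{(i}\chi_{j)})$ is injective for all complex $\xi\ne0$. Every $\varphi\in\ker\ell$ occurs, so $\nu_N=0$ at every point. Lemma \ref{L3} gives an operator $A$ of order $\le l$ with $h=K\circ A$.

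The pair $(\varphi,A\varphi)$ is tangent to $Z$. To see this, let $b_a\varphi$ be the linearization of $f_a$ evaluated on this pair. Since the pair solves the linearized equations and $I$ is invariant, each $D_i\circ b_a$ is a linear combination of $b_1,\dots,b_e$. The symbols of highest order among the $b_a$ are then annihilated by all $\xi_i$. By Lemma \ref{L1}(b), all $b_a$ vanish.

These pairs and the $D_i$ span a connection on $Z\to\E^\infty$. It is preserved by the $D_i$, because it is the common kernel of the form $d\psi-D_i\psi\,dx^i-A$ and of its iterated Lie derivatives along the $D_i$. Over a family $u(x,s,t)$, the lifts of $\partial_s$ and $\partial_t$ send $\psi$ to $Au_s$ and $Au_t$. Their commutator is the tangent vector $(0,R(u_s,u_t))$, where
$$
R(\varphi,\varphi')=(\delta_\varphi A)\varphi'-(\delta_{\varphi'}A)\varphi
$$
and $\delta_\varphi$ now denotes the derivative along the lift. Hence $K\circ R=0$, and $R=0$ by Lemma \ref{L2}. The connection is flat.

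It involves finitely many coordinates, so the Frobenius theorem gives a horizontal section through $(z_0,c_0)$. On it $\psi$ is a function of $z$ which solves (\ref{psi}) and satisfies $\delta_\varphi\psi=A\varphi$. Thus $\psi$ has order $\le l$, which proves (a).

\smallskip
{\it Step 4: types I--IV.} Suppose that every solution admits an Einstein-Weyl covector. Substitute the function $\psi$ of part (a) into (\ref{psi}). All terms except $Q$ are affine in the derivatives of order $l+1$, while $Q$ is a quadratic form in them. So $Q=0$ near every point of a residual set, and by continuity everywhere. Thus $\Omega$ is itself an Einstein-Weyl covector on every solution, and (b) follows from the quoted theorems of \cite{FK}.
\end{pf}

\noindent{\bf Remark.} If an analytic equation of type I--IV is connected and $Q\not\equiv0$, Step 4 shows that a generic formal solution admits no Einstein-Weyl covector at all. For general second order equations, part (a) shows that the dependence of $\omega$ on a finite jet, assumed in \cite{CK,BFKN}, is automatic near generic solutions.

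\section{Concluding remarks}

\noindent{\bf(a)} For first order systems with $\mu(P)<d_0$, Proposition \ref{P1} gives a point transformation after which the characteristic variety depends on $x$ only. For scalar equations of order three there is no such analogue of Theorem \ref{T1}. Put $X^1=x^1+u_2$ and $X^a=x^a$ for $a>1$, and take a quasilinear equation whose symbol in the variables $X$ is $\sum\zeta_a^3$. It is flat on every solution. Its unique operator $V$ has $v^{12}\ne v^{21}=0$, whereas a contact transformation to a semilinear equation would make $v^{ij}$ symmetric.

\medskip
\noindent{\bf(b)} The numbers $\mu_N$ depend on finite jets only. The solvability of (\ref{psi}) on a given formal solution amounts to polynomial equations in $c$, of which finitely many suffice. So whenever all finite jets are realized by true local solutions, as they are for analytic systems, the hypotheses of Theorems \ref{T1}--\ref{T3} and \ref{T4}(b) need only be checked on true solutions.

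\medskip
\noindent{\bf(c)} Overdetermined systems and systems with gauge freedom are not covered, since Lemma \ref{L1} uses the resolution of $M$ by a square matrix. We also do not know whether the function $\psi$ of Theorem \ref{T4}(a) can always be continued to non-generic points of a general equation.

\end{document}
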